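\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fn}[1]{\|#1\|_{\mathrm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diag}{diag}

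\title{Simpler Proofs for Linear Algebra Algorithms\\ with Subspace Injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cama\~no, Epperly, Meyer, and Tropp showed that standard sketching algorithms
are accurate within a constant factor whenever the test matrix is an
\emph{oblivious subspace injection} (OSI). They also verified this property for
sparse, trigonometric, and tensor-structured test matrices.

This paper gives elementary proofs of both parts of their theory. The main
theorem on algorithms follows from one chain of three inequalities and the
Pythagorean theorem. It needs no singular value decomposition and no imported
error bound. All three families of test matrices then yield to a single
supermartingale, built from the function $(1-\e^{-\theta x})/x$, which takes the
place of Gaussian comparison and Stahl's theorem. A count of polytope vertices
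supplies the remaining guarantee for tensor-structured matrices.
\end{abstract}

\section{Introduction}

A sketching algorithm learns about a large matrix $A$ from the product $A\Omega$
with a thin random test matrix $\Omega$. Cama\~no, Epperly, Meyer, and
Tropp~\cite{CEMT} identified a weak condition on $\Omega$ under which several
such algorithms succeed, and they checked it for test matrices that can be
applied quickly. This paper derives both sets of conclusions directly.

\paragraph{Algorithms.}
The main theorem of~\cite{CEMT} is their Theorem~1.3 on low-rank approximation,
which has a companion, Theorem~1.4, on least squares. Section~\ref{sec:alg}
proves both in full, in under a page. That section does not depend on any later
one.

\paragraph{Constructions.}
Most of the depth in~\cite{CEMT} lies in checking the hypothesis of the main
theorem. For that purpose, the authors import a Gaussian comparison theorem, a
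fourth-moment theorem, results from VC theory, and a small-ball theorem for
tensors. We reach the same guarantees without these tools.

\subsection{Subspace injections (OSIs)}

The following definition comes from~\cite{CEMT}. The field $\F$ is real or
complex.

\begin{definition}[Oblivious subspace injection]
Let $r\le\min\{d,k\}$ and $\alpha\in(0,1]$. A random matrix
$\Omega\in\F^{d\times k}$ is an \emph{$(r,\alpha)$-OSI} if it is
\emph{isotropic}, $\E[\Omega\Omega^*]=I$, and if every fixed subspace
$\cV\subseteq\F^d$ of dimension $r$ satisfies
\begin{equation}\label{eq:inj}
 \prob\big\{\norm{\Omega^*x}^2\ge\alpha\norm{x}^2\text{ for all }x\in\cV\big\}
 \ge 19/20 .
\end{equation}
\end{definition}

By enlarging $\cV$, we see that \eqref{eq:inj} also holds when $\dim\cV<r$.

\subsection{The main theorem: Matrix computations with OSIs}

As in the formal statements of~\cite[Sec.~2]{CEMT}, each algorithm is specified
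by its output in exact arithmetic.

\begin{theorem}[Low-rank approximation; {\cite[Thm.~1.3]{CEMT}}]\label{thm:main}
Let $A\in\F^{n\times d}$ and $r\le\min\{n,d\}$. Draw an $(r,\alpha)$-OSI
$\Omega\in\F^{d\times k}$, and set $Y=A\Omega$.
\begin{enumerate}
\item \textbf{Randomized SVD.} With probability at least $9/10$, the matrix
$\widehat A=YY^\dagger A$ satisfies
\[ \fn{A-\widehat A}^2\le(21/\alpha)\min_{\rank B\le r}\fn{A-B}^2 . \]
\item \textbf{Nystr\"om.} Suppose that $A$ is psd. With probability at least
$9/10$, the matrix $\widehat A=Y(\Omega^*Y)^\dagger Y^*$ satisfies
\[ \norm{A-\widehat A}_*\le(21/\alpha)\min_{\rank B\le r}\norm{A-B}_* . \]
\item \textbf{Generalized Nystr\"om.} Draw a $(k,\alpha)$-OSI
$\Psi\in\F^{n\times p}$, independent of $\Omega$. With probability at least
$4/5$, the matrix $\widehat A=Y(\Psi^*Y)^\dagger\Psi^*A$ satisfies
\[ \fn{A-\widehat A}^2\le(21/\alpha)^2\min_{\rank B\le r}\fn{A-B}^2 . \]
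\end{enumerate}
\end{theorem}

\begin{theorem}[Least squares; {\cite[Thm.~1.4]{CEMT}}]\label{thm:ls}
Let $A\in\F^{n\times d}$ and $B\in\F^{n\times m}$. Draw a $(d,\alpha)$-OSI
$\Psi\in\F^{n\times p}$. With probability at least $9/10$, the matrix
$\widetilde X=(\Psi^*A)^\dagger\Psi^*B$ satisfies
\[ \fn{A\widetilde X-B}^2\le(21/\alpha)\min_X\fn{AX-B}^2 . \]
\end{theorem}

The proof in~\cite{CEMT} first controls each error by a matrix of the form
$B(Q_\perp^*\Omega)(Q^*\Omega)^\dagger$. This step uses the error decomposition
of Halko, Martinsson, and Tropp~\cite[Thm.~9.1]{HMT} and a separate formula for
least squares. Our argument omits the step. The \emph{sketch} of the excess
error is an orthogonal projection of the sketch of a fixed matrix, so the
definition of an OSI applies to it as it stands.

Several ingredients have precedents. One-sided conditions for least squares
appear in Drineas et al.~\cite{DMMS}, and Townsend \& Wang~\cite{TW} prove
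variants of Theorem~\ref{thm:ls}, including one for $\ell_p$ regression.
Nakatsukasa~\cite{Nak} uses the fact that the randomized SVD residual
annihilates $\Omega$ in an analysis based on oblique projectors. The reductions
of the two Nystr\"om methods to the other two algorithms are
standard~\cite{GM,CW}; we include their brief proofs.

\subsection{Three families of OSIs}

\begin{definition}[Structured test matrices]\label{def:models}
Each construction involves an \emph{$N$-fold stack}
$N^{-1/2}[\Phi_1\ \cdots\ \Phi_N]$ of iid copies of a random block $\Phi$.
\begin{enumerate}
\item A \emph{CountSketch} block $\Phi\in\F^{d\times b}$ has independent rows,
each containing one random sign in a uniformly random position. A
\emph{SparseStack}~\cite{KN} is a $\zeta$-fold stack of these blocks, so
$k=b\zeta$.
\item A \emph{SparseCol} matrix $S$ is a $k$-fold stack of the vector in $\F^d$
that has iid entries $\pm\sqrt{d/\xi}$ on a uniformly random set of $\xi$
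coordinates and zeros elsewhere. A \emph{SparseRTT} is $\Omega=DFS$. Here $D$ is
a diagonal matrix of iid random signs, independent of $S$, and $F$ is a unitary
matrix with $|f_{ij}|^2\le2/d$, such as the Walsh--Hadamard, Fourier, or standard
cosine transform.
\item A \emph{Khatri--Rao} matrix is a $k$-fold stack of
$\omega=\nu_1\otimes\dots\otimes\nu_\ell$, where the factors are iid copies of an
isotropic vector $\nu\in\F^{d_0}$.
\end{enumerate}
\end{definition}

For a random vector $\nu$, write
$M_q(\nu)=\sup_{\norm{a}=1}\E|\ip{\nu}{a}|^q$.

\begin{theorem}[Structured OSIs; {\cite[Thms.~1.7, 1.10, 1.12, 4.2, 5.1]{CEMT}}]
\label{thm:models}\leavevmode
\begin{enumerate}
\item[(S)] A SparseStack is an $(r,1/2)$-OSI for some $k=\cO(r)$ and
$\zeta=\cO(\log r)$.
\item[(T)] A SparseRTT is an $(r,1/2)$-OSI for some $k=\cO(r)$ and
$\xi=\cO((1+r^{-1}\log d)\log r)$.
\item[(K1)] If $M_4(\nu)<\infty$, a Khatri--Rao matrix is an $(r,1/2)$-OSI for
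some $k=\cO(M_4(\nu)^\ell r)$.
\item[(K2)] If $\F=\R$ and $M_{-1/2}(\nu)\le K$, a Khatri--Rao matrix with
$k\ge9r$ is an $(r,\alpha)$-OSI with $\alpha=\frac12\,10^{-8}K^{-4\ell}$.
\end{enumerate}
For a real standard normal vector, $M_4(\nu)=3$ and $M_{-1/2}(\nu)\le2$. In this
case, \textup{(K1)} gives $k=\cO(3^\ell r)$, and \textup{(K2)} gives
$\alpha\ge\mathrm c^\ell$ for a universal $\mathrm c>0$.
\end{theorem}

\subsection{How to verify injectivity}

Claims (S), (T), and (K1) are instances of one criterion.

\begin{theorem}[Injectivity via second moments]\label{thm:barrier}
Let $\Phi\in\F^{d\times b}$ be isotropic, and fix an $r$-dimensional subspace
$\cV\subseteq\F^d$. Suppose there are numbers $\beta>0$ and $\gamma\ge1$ for which
every orthonormal basis $u_1,\dots,u_r$ of $\cV$ satisfies
\begin{equation}\label{eq:hyp}
 \sum_{j=1}^r\big(\E|u_i^*\Phi\Phi^*u_j|^2-\beta\big)_+\le\gamma
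 \quad\text{for }i=1,\dots,r.
\end{equation}
Choose $\eps,\delta\in(0,1)$, and let $\Omega$ be an $N$-fold stack of $\Phi$,
where
\begin{equation}\label{eq:N}
 N\ge\eps^{-2}\max\big\{32\beta r/\delta,\ 8\gamma\log(1+r/\delta)\big\}.
\end{equation}
With probability at least $1-\delta$, we have
$\norm{\Omega^*x}^2\ge(1-\eps)\norm{x}^2$ for all $x\in\cV$.
\end{theorem}

We always take $\eps=1/2$ and $\delta=1/40$, so it is enough that
\begin{equation}\label{eq:half}
 N\ge\max\{5120\,\beta r,\ 32\,\gamma\log(41r)\}.
\end{equation}

\paragraph{Earlier work.}
The closest results are Tropp's Gaussian comparison theorems~\cite{T25,T26}. The
first of these drives the proofs of (S) and (T) in~\cite{CEMT}. Both rest on
Stahl's resolution of the BMV conjecture~\cite{Stahl}, and both leave a Gaussian
matrix to be analyzed afterward.

Our proof descends from the barrier method of Batson, Spielman, and
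Srivastava~\cite{BSS}, which was adapted to random rank-one sums
in~\cite{SV,Yaskov}, and from the trace-exponential supermartingales
of~\cite{Freedman}. The new ingredient is a barrier function that joins the two.
We also need the sign of one third derivative, a fact due to
Hein\"avaara~\cite{Hei}, which we prove in full.

\paragraph{Scope.}
Theorem~\ref{thm:barrier} is designed for the fixed failure probability in
\eqref{eq:inj}. Gaussian comparison gives smaller constants and logarithmic
dependence on $1/\delta$. For the SparseStack, later work goes
beyond~\cite{CEMT}. Heidary~\cite{Heidary} proves a two-sided bound, and Beretta
et al.~\cite{BBG} obtain some constant injectivity with
$\zeta=\cO(\sqrt{\log r})$. We do not recover these two results.

\subsection{Outline}

Section~\ref{sec:alg} proves Theorems~\ref{thm:main} and~\ref{thm:ls}.
Sections~\ref{sec:sparse}--\ref{sec:kr} treat the three families of test
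matrices. Section~\ref{sec:proofs} proves the two injectivity criteria on which
those sections rely.

\subsection{Notation and terminology}

The symbols $\norm{\cdot}$, $\fn{\cdot}$, and $\norm{\cdot}_*$ denote the
Euclidean or spectral norm, the Frobenius norm, and the nuclear norm. We write
${}^*$ for the adjoint, ${}^\dagger$ for the pseudoinverse, $\ip{x}{y}=x^*y$, and
$x_+=\max\{x,0\}$. The relation $\preceq$ is the positive-semidefinite (psd)
order. All projectors are orthogonal, and all random signs are uniform. Inside
the order notation, $\log r$ means $\log(2r)$. The divided differences of a
function $f$ are $f[x,y]$ and $f[x,y,z]$, with the usual limits at repeated
nodes.

\section{Analysis of the algorithms}\label{sec:alg}

\subsection{Basic observation: Small sketches come from small matrices}

\begin{lemma}[OSIs transfer norm comparisons]\label{lem:basic}
Let $\Omega\in\F^{d\times k}$ be an $(r,\alpha)$-OSI. Fix a matrix $T$ with $d$
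rows and a subspace $\cV\subseteq\F^d$ with $\dim\cV\le r$. With probability at
least $9/10$, every matrix $H$ with $\range(H)\subseteq\cV$ and
$\fn{\Omega^*H}\le\fn{\Omega^*T}$ satisfies $\fn{H}^2\le(20/\alpha)\fn{T}^2$.
\end{lemma}

\begin{proof}
We have
\[ \alpha\fn{H}^2\le\fn{\Omega^*H}^2\le\fn{\Omega^*T}^2\le20\fn{T}^2 . \]
The first inequality holds for all such $H$ on the event in \eqref{eq:inj}. The
last holds with probability at least $19/20$, by isotropy and Markov's
inequality.
\end{proof}

\subsection{The randomized SVD}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Fix a projector $\Pi$ on $\F^d$ with rank at most $r$. The error is $PA$, where
$P=I-YY^\dagger$. Split it as
\[ PA=H+PT,\qquad H=PA\Pi,\qquad T=A(I-\Pi). \]
Since $PA\Omega=0$, we have $H\Omega=-PT\Omega$. Thus Lemma~\ref{lem:basic}
applies to $H^*$ and $T^*$ with $\cV=\range(\Pi)$. The rows of $H$ are orthogonal
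to those of $PT$, so, with probability at least $9/10$,
\begin{equation}\label{eq:rsvd}
 \fn{PA}^2=\fn{H}^2+\fn{PT}^2\le(21/\alpha)\fn{A(I-\Pi)}^2 .
\end{equation}
Let $B$ attain the minimum in the theorem, and take $\Pi=B^\dagger B$. Then
$A(I-\Pi)=(A-B)(I-\Pi)$, whose norm is at most $\fn{A-B}$.
\end{proof}

\subsection{Nystr\"om approximation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The error equals $A^{1/2}PA^{1/2}$, where $P$ projects onto
$\range(A^{1/2}\Omega)^\perp$. Its nuclear norm is $\fn{PA^{1/2}}^2$. Let $B$
attain the minimum, take $\Pi=B^\dagger B$, and apply \eqref{eq:rsvd} to
$A^{1/2}$. It remains to note that
\[ \fn{A^{1/2}(I-\Pi)}^2=\tr\big((A-B)(I-\Pi)\big)\le\norm{A-B}_* .\qedhere \]
\end{proof}

\subsection{Sketch-and-solve}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
Let $X_\star$ be an exact solution. Put $H=A(\widetilde X-X_\star)$ and
$T=B-AX_\star$. The projector $P$ onto $\range(\Psi^*A)$ maps $\Psi^*B$ to
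$\Psi^*A\widetilde X$ and fixes $\Psi^*AX_\star$, so $\Psi^*H=P\Psi^*T$. Thus
Lemma~\ref{lem:basic} applies with $\cV=\range(A)$. The columns of $T$ are
orthogonal to $\cV$, whence
\[ \fn{A\widetilde X-B}^2=\fn{H}^2+\fn{T}^2\le(21/\alpha)\fn{T}^2 .\qedhere \]
\end{proof}

\subsection{Generalized Nystr\"om approximation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Condition on $\Omega$, and use Theorem~\ref{thm:ls} with design matrix $Y$ and
response $A$. With probability at least $9/10$, it gives
$\fn{A-\widehat A}^2\le(21/\alpha)\fn{A-YY^\dagger A}^2$. Combine this event with
the one from part~(1).
\end{proof}

The proof of the main theorem is complete. The rest of the paper concerns
Theorem~\ref{thm:models}.

\section{Sparse test matrices}\label{sec:sparse}

A stack of isotropic blocks is isotropic, so our task is to check
\eqref{eq:hyp}. One computation covers both kinds of sparse block.

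\begin{lemma}[Signed blocks: Second moments]\label{lem:signs}
Let $\Phi=\diag(\varrho)Z$, where $\varrho\in\R^d$ has iid random signs and $Z$ is
an independent real random matrix. Denote the entries of $ZZ^*$ by $m_{aa'}$.
Assume that $\E m_{aa}=1$ and that $\E m_{aa'}^2\le\rho$ for $a\ne a'$. Then
$\Phi$ is isotropic, and all unit vectors $u,v\in\F^d$ satisfy
\[ \E|u^*\Phi\Phi^*v|^2
   \le\E\Big|\sum_a m_{aa}\overline{u_a}v_a\Big|^2+2\rho . \]
\end{lemma}

\begin{proof}
The entries of $\Phi\Phi^*$ are $\varrho_a\varrho_{a'}m_{aa'}$. This gives
isotropy, as well as the expansion
\[ u^*\Phi\Phi^*v=\sum_a m_{aa}\overline{u_a}v_a
  +\sum_{a<a'}\varrho_a\varrho_{a'}m_{aa'}
   (\overline{u_a}v_{a'}+\overline{u_{a'}}v_a). \]
The random variables $1$ and $\varrho_a\varrho_{a'}$ for $a<a'$ are orthonormal.
Last, $\sum_{a<a'}|\overline{u_a}v_{a'}+\overline{u_{a'}}v_a|^2
\le2\sum_{a,a'}|u_a|^2|v_{a'}|^2=2$.
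\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}(S)]
For a CountSketch, $m_{aa'}$ indicates whether rows $a$ and $a'$ choose the same
position. Thus $m_{aa}=1$, and we may take $\rho=1/b$. The lemma yields
$\E|u^*\Phi\Phi^*v|^2\le|u^*v|^2+2/b$, so \eqref{eq:hyp} holds with $\beta=2/b$
and $\gamma=1$. For $N=\zeta$, we meet \eqref{eq:half} by choosing
$\zeta=\lceil32\log(41r)\rceil$ and $b=\lceil10240\,r/\zeta\rceil$. Then
$k\le10240\,r+\zeta=\cO(r)$.
\end{proof}

Each row of $\Omega$ has $\zeta$ nonzero entries, so the sketch $A\Omega$ costs
$\cO(\log r)$ operations per nonzero entry of $A$.

\section{SparseRTT: Trigonometric transform test matrices}\label{sec:rtt}

As in~\cite{CEMT}, we first show that $F^*D$ spreads a subspace across the
coordinates. The estimate is due to Tropp~\cite[Lem.~3.3]{SRHT}. We prove it with
a Gaussian integral, following the method of~\cite{HKZ}.

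\begin{lemma}[Randomized transforms: Row norms]\label{lem:flat}
Let $Q\in\F^{d\times r}$ have orthonormal columns, and set $R=4r+8\log(40d)$. With
probability at least $39/40$, each row of $F^*DQ$ has squared norm at most $R/d$.
\end{lemma}

\begin{proof}
Write $D=\diag(\varrho)$. The row that corresponds to a column $f$ of $F$ has norm
$\norm{G\varrho}$, where $G=Q^*\diag(f)$. The real symmetric matrix
$H=(d/2)\operatorname{Re}(G^*G)$ satisfies $0\preceq H\preceq I$ and
$\tr H\le r$, and $\norm{G\varrho}^2=(2/d)\varrho^*H\varrho$. For an independent
real standard normal vector $z$,
\[ \E\,\e^{\varrho^*H\varrho/4}=\E\,\e^{z^*H^{1/2}\varrho/\sqrt2}
   \le\E\,\e^{z^*Hz/4}=\det(I-H/2)^{-1/2}\le\e^{r/2}. \]
We have used $\cosh t\le\e^{t^2/2}$ and, for $t\in[0,1]$, the bound
$1-t/2\ge\e^{-t}$. By Markov's inequality, $\varrho^*H\varrho>R/2$ with
probability at most $1/(40d)$. Sum over the rows.
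\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}(T)]
We may assume that $d\ge2$. Let $\Phi$ be the sparse vector that generates $S$.
In Lemma~\ref{lem:signs}, the entry $m_{aa'}$ equals $d/\xi$ when both $a$ and
$a'$ lie in the support, and it is zero otherwise. Hence $\E m_{aa}=1$ and
$\E m_{aa}^2=d/\xi$, while
\[ \E m_{aa'}^2=\E[m_{aa}m_{a'a'}]=\frac{d(\xi-1)}{\xi(d-1)}=:\rho\le1
   \quad\text{for }a\ne a'. \]
It follows that $S$ and $DFS$ are isotropic and that
\[ \E|u^*\Phi\Phi^*v|^2
 \le\rho|u^*v|^2+\Big(\frac d\xi-\rho\Big)\sum_a|u_a|^2|v_a|^2+2\rho
 \le3+\frac d\xi\sum_a|u_a|^2|v_a|^2 . \]

Let the columns of $Q$ be an orthonormal basis of $\cV$, and condition on a
matrix $D$ that satisfies Lemma~\ref{lem:flat}. As $v$ runs through any
orthonormal basis of $F^*D\cV$, the numbers $|v_a|^2$ add up to the squared norm
of row $a$ of $F^*DQ$, which is at most $\min\{1,R/d\}$. With $\beta=3$, the sum
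in \eqref{eq:hyp} for this subspace is therefore at most $\min\{d,R\}/\xi$. Choose
\[ \xi=\min\big\{d,\ \lceil(R/r)\log(2r)\rceil\big\}. \]
Then \eqref{eq:hyp} holds with $\gamma=r/\log(2r)\ge1$. Since
$\gamma\log(41r)\le6r$, the value $N=k=15360\,r$ meets \eqref{eq:half}. So, with
conditional probability at least $39/40$, we have
$\norm{S^*F^*Dx}^2\ge\norm{x}^2/2$ on $\cV$. The two failure probabilities total
$1/20$.
\end{proof}

The operation count is the one in~\cite[Sec.~4.2]{CEMT}. When $r\ge\log d$, the
matrix $S$ has $\cO(r\log r)$ nonzero entries. For the three standard transforms,
$q$ prescribed outputs cost $\cO(d\log q)$ operations~\cite{SB,AL}. Thus the
sketch of an $n\times d$ matrix costs $\cO(nd\log r)$.

\section{Khatri--Rao test matrices}\label{sec:kr}

Both claims depend on the same convexity argument. The case $q=4$ is
known~\cite{MA}, and Ahle et al.~\cite{Ahle} use a similar induction for positive
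moments. The case $q=-1/2$ stands in for the small-ball theorem of Hu \&
Paouris~\cite{HP}.

\begin{lemma}[Kronecker products: Positive and negative moments]\label{lem:tensor}
Let $q\in\{4,-1/2\}$. If $\nu$ and $\eta$ are independent random vectors with
finite $M_q$, then $M_q(\nu\otimes\eta)\le M_q(\nu)M_q(\eta)$. In particular, the
vector $\omega$ in Definition~\ref{def:models} has
$M_q(\omega)\le M_q(\nu)^\ell$.
\end{lemma}

\begin{proof}
Write a unit vector as $u=\sum_j\sqrt{p_j}\,e_j\otimes u_j$, where the $e_j$ are
distinct standard basis vectors, the $u_j$ are unit vectors, and the weights
$p_j>0$ sum to one. Then $\ip{\nu\otimes\eta}{u}=\ip{\nu}{z}$ for
$z=\sum_j\sqrt{p_j}\ip{\eta}{u_j}e_j$. Since $t\mapsto t^{q/2}$ is convex on
$(0,\infty)$,
\[ \E\big[|\ip{\nu}{z}|^q\,\big|\,\eta\big]\le M_q(\nu)\norm{z}^q
   \le M_q(\nu)\sum_jp_j|\ip{\eta}{u_j}|^q . \]
Average over $\eta$.
\end{proof}

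\subsection{First result: Constant injectivity}

\begin{proof}[Proof of Theorem~\ref{thm:models}(K1)]
Independence gives $\E[\omega\omega^*]=I\otimes\dots\otimes I$. For unit vectors
$u,v$, Cauchy--Schwarz and Lemma~\ref{lem:tensor} give
$\E|u^*\omega\omega^*v|^2\le M_4(\nu)^\ell$. Use \eqref{eq:half} with $N=k$,
$\beta=M_4(\nu)^\ell\ge1$, and $\gamma=1$.
\end{proof}

\subsection{Second result: Proportional embedding dimension}

Here we need a second criterion, proved in Section~\ref{sec:vertex}.

\begin{proposition}[Injectivity via small balls]\label{prop:vertex}
Let $x_1,\dots,x_k$ be iid copies of $x\in\R^r$, where $k\ge9r$. Suppose that, for
some $\tau>0$ and every unit vector $u$,
\[ \prob\{\ip{x}{u}=0\}=0\quad\text{and}\quad
   \prob\{|\ip{x}{u}|\le\tau\}\le1/100 . \]
With probability at least $19/20$, every unit vector $u$ satisfies
$k^{-1}\sum_i\ip{x_i}{u}^2\ge\tau^2/2$.
\end{proposition}

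\begin{proof}[Proof of Theorem~\ref{thm:models}(K2)]
Lemma~\ref{lem:tensor} and Markov's inequality give
$\prob\{|\ip{\omega}{u}|\le t\}\le K^\ell\sqrt t$ for all $t>0$ and all unit
vectors $u$. Apply the proposition with $\tau=10^{-4}K^{-2\ell}$ and
$x=Q^*\omega$, where the columns of $Q$ are an orthonormal basis of $\cV$.

For the Gaussian case, note that a real random variable $X$ with density at most
$M$ obeys
\begin{equation}\label{eq:density}
 \E|X|^{-1/2}\le\int_0^\infty\min\{1,2M/t^2\}\,dt=\sqrt{8M}.
\end{equation}
The standard normal density is less than $1/2$, so $K=2$ is admissible.
\end{proof}

\begin{remark}[Other base distributions]
Claim (K2) also yields $\alpha\ge(\mathrm CM)^{-2\ell}$ for the distributions
in~\cite[Thm.~5.2]{CEMT}. Let $a$ be a unit vector. If $\nu$ has independent
entries with densities at most $M$, then $\ip{\nu}{a}$ has density at most
$\sqrt2M$~\cite[Thm.~1.2]{RV}. If $\nu$ is isotropic and log-concave, this density
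is at most $1$~\cite[Sec.~5]{LV}. In both cases, \eqref{eq:density} applies. If
$\nu$ is uniform on the sphere of radius $\sqrt{d_0}$, write a standard normal
vector as $s\nu$ with $s>0$ independent of $\nu$ and $\E s^2=1$. Jensen's
inequality gives $\E s^{-1/2}\ge1$, so $M_{-1/2}(\nu)\le2$.
\end{remark}

\section{The injectivity criteria: Proofs}\label{sec:proofs}

\subsection{Methodology 1: A truncated barrier}

The barrier method tracks the trace of $1/x=\int_0^\infty\e^{-tx}\,dt$. We cut
off the integral at a level $\theta>0$:
\[ h(x)=\int_0^\theta\e^{-tx}\,dt=\frac{1-\e^{-\theta x}}{x},
   \qquad g(x)=-h'(x)=\int_0^\theta t\,\e^{-tx}\,dt . \]
Both functions are entire. On $\R$, both are positive, strictly decreasing, and
strictly convex. For large positive $x$, the function $h$ resembles $1/x$, and
this leads to the term $\beta r$ in \eqref{eq:N}. For negative $x$, it grows
exponentially, and this leads to the term $\gamma\log r$. Because there is no
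pole, the barrier can advance by a fixed amount at each step.

The proof uses two scalar inequalities:
\begin{align}
 0\le h'[x,y]&\le g(x)h(y)+h(x)g(y),\label{eq:product}\\
 h'[x,y]&\le\tfrac{\theta}{2}\big(g(x)+g(y)\big).\label{eq:mean}
\end{align}
To verify them, write the divided difference as an average of $h''$, and
substitute $(p,q)=(ts,t(1-s))$:
\[ h'[x,y]=\int_0^1h''(sx+(1-s)y)\,ds
   =\iint_{p,q\ge0,\ p+q\le\theta}(p+q)\,\e^{-px-qy}\,dp\,dq . \]
Enlarging the triangle to the square $[0,\theta]^2$ gives \eqref{eq:product}. The
first integral gives \eqref{eq:mean}, because $h''\le\theta g$ and $g$ is convex.

We also need to know that the second-order Taylor polynomial of $\tr h$ is an
upper bound in psd directions.

\begin{lemma}[Trace function: One-sided Taylor bound]\label{lem:taylor}
Let $B=\diag(\lambda_1,\dots,\lambda_r)$ be real, and let $W=[w_{ij}]$ be psd. Then
\[ \tr h(B+W)\le\tr h(B)-\sum_ig(\lambda_i)w_{ii}
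   +\frac12\sum_{i,j}h'[\lambda_i,\lambda_j]\,|w_{ij}|^2 . \]
\end{lemma}

The lemma is proved in Section~\ref{sec:taylor}. First we put it to use.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let the columns of $Q$ be an orthonormal basis of $\cV$. The matrices
$W_t=Q^*\Phi_t\Phi_t^*Q$ are iid copies of a psd matrix $W$ with mean $I$. We must
show that $\sum_{t=1}^NW_t\succeq(1-\eps)NI$. Set
\[ \theta=\frac{\eps}{2\gamma},\qquad c=1-\frac\eps2,\qquad
   L=\frac{\eps N}{4},\qquad U=\frac{r}{\delta L}. \]
The two conditions in \eqref{eq:N} say precisely that $\beta U\le\eps/8$ and
$U\le h(-L)$.

\emph{Adding one block.} Fix a self-adjoint matrix $B$, and work in its
eigenbasis. By \eqref{eq:hyp}, the numbers
$\kappa_{ij}=(\E|w_{ij}|^2-\beta)_+$ form a symmetric array with row sums at most
$\gamma$. Take the expectation in Lemma~\ref{lem:taylor}, and bound
$\E|w_{ij}|^2\le\beta+\kappa_{ij}$. Use \eqref{eq:product} on the terms with
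$\beta$ and \eqref{eq:mean} on the terms with $\kappa_{ij}$ to obtain
\begin{equation}\label{eq:step}
 \E\tr h(B+W)\le\tr h(B)-\big(1-\beta\tr h(B)-\gamma\theta/2\big)\tr g(B).
\end{equation}

\emph{Moving the barrier.} Suppose that $\tr h(A)\le U$, and put $B=A-cI$. Since
$\theta\le1/2$, we have $\tr h(B)\le\e^{c\theta}\tr h(A)\le2U$. The factor in
parentheses in \eqref{eq:step} is then at least $1-\eps/4-\eps/4=c$. Convexity
gives $h(x)-cg(x)\le h(x+c)$, and so
\begin{equation}\label{eq:super}
 \E\tr h(A-cI+W)\le\tr h(B)-c\tr g(B)\le\tr h(A).
\end{equation}

\emph{Iterating.} Define $A_0=LI$ and $A_t=A_{t-1}-cI+W_t$. Stop the sequence
$\tr h(A_t)$ when it first exceeds $U$. By \eqref{eq:super}, the stopped sequence
is a nonnegative supermartingale, and it starts at $rh(L)\le r/L=\delta U$.
Markov's inequality shows that it exceeds $U$ by time $N$ with probability at
most $\delta$. Otherwise,
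\[ h(\lambda_{\min}(A_N))\le\tr h(A_N)\le U\le h(-L). \]
Thus $A_N\succeq-LI$, which means that $\sum_tW_t\succeq(cN-2L)I=(1-\eps)NI$.
\end{proof}

\subsubsection{The one-sided Taylor bound}\label{sec:taylor}

Lemma~\ref{lem:taylor} follows from a theorem of
Hein\"avaara~\cite[Thm.~1.0.5]{Hei}. The proof below is a version of his idea,
which is to reduce to functions with one breakpoint and then to exhibit a sum of
nonnegative terms.

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
Let $\varphi(s)=\tr h(B+sW)$, and abbreviate
\[ J(f)=\sum_{i,j,l}f[\lambda_i,\lambda_j,\lambda_l]\,w_{ij}w_{jl}w_{li}. \]
The standard expansion of $\varphi'(s)=\tr(Wh'(B+sW))$ in powers of $s$ gives
\[ \varphi'(0)=-\sum_ig(\lambda_i)w_{ii},\qquad
   \varphi''(0)=\sum_{i,j}h'[\lambda_i,\lambda_j]|w_{ij}|^2,\qquad
   \varphi'''(0)=-2J(g). \]
(For a monomial, multiply out $(B+sW)^n$; then sum the power series.) It suffices
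to prove that $J(g)\ge0$ for every $B$ and $W$. Indeed, this fact, applied in an
eigenbasis of $B+sW$, gives $\varphi'''(s)\le0$ for all $s$, and Taylor's theorem
finishes the proof. By continuity, we may assume that the $\lambda_i$ are
distinct.

Let $\tilde g$ be the maximum of the tangent lines to $g$ at
$\lambda_1,\dots,\lambda_r$. By strict convexity, $\tilde g$ coincides near each
$\lambda_i$ with the tangent there. So $g$ and $\tilde g$ have the same divided
differences, except when $i=j=l$:
\[ J(g)=J(\tilde g)+\frac12\sum_ig''(\lambda_i)w_{ii}^3\ge J(\tilde g). \]
The function $\tilde g$ is an affine function plus a positive combination of
hinges $f(x)=(x-a)_+$, where $a$ is not an eigenvalue. Since $J$ is linear and
vanishes on affine functions, we need only treat one hinge.

The value $f[x,y,z]$ is zero when all three nodes lie on the same side of $a$.
When $a$ separates $x$ from both $y$ and $z$, it equals
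$|x-a|/((x-y)(x-z))$. The summands in $J(f)$ are invariant under cyclic shifts of
$(i,j,l)$, so we may place the lone node first and multiply by three:
\[ J(f)=3\sum_i|\lambda_i-a|\;z_i^*Wz_i\ge0 . \]
Here the vector $z_i$ has $l$th entry $w_{li}/(\lambda_i-\lambda_l)$ when $a$
separates $\lambda_l$ from $\lambda_i$, and its other entries are zero.
\end{proof}

\subsection{Methodology 2: Counting vertices}\label{sec:vertex}

The last proof is a sample compression argument in the sense of Littlestone and
Warmuth; see~\cite{FW}. If there is a bad direction, then there is one that is
determined by only $r$ of the samples.

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
Hyperplanes through the origin have probability zero, so almost surely any $r$ of
the $x_i$ are linearly independent. Suppose that a unit vector $u$ violates the
conclusion. Then $\mathcal S=\{i:|\ip{x_i}{u}|\le\tau\}$ has at least $k/2\ge r$
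elements. The polyhedron
\[ \{v\in\R^r:|\ip{x_i}{v}|\le\tau\text{ for all }i\in\mathcal S\} \]
is bounded and contains $u$, so it has a vertex $v$ with $\norm{v}\ge1$. This
vertex is the unique solution of $r$ equations $\ip{x_i}{v}=\pm\tau$, indexed by
a set $\mathcal T\subseteq\mathcal S$.

There are at most $4^k$ ways to specify $\mathcal S$, $\mathcal T$, and the signs.
Fix one of them, and condition on $(x_i:i\in\mathcal T)$, which determines $v$. If
$\norm{v}\ge1$, the constraints indexed by $\mathcal S\setminus\mathcal T$ hold
independently, each with probability at most $1/100$. Since $k\ge9r$, the total
failure probability is at most
\[ 4^k\cdot100^{\,r-k/2}=100^r(0.4)^k\le(100\cdot0.4^9)^r<1/20 .\qedhere \]
\end{proof}

\section{Conclusion}

The main theorem of~\cite{CEMT} follows by applying injectivity to the excess
error and isotropy to the optimal residual. The OSI constructions follow from a
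truncated barrier and a vertex count. Together, these arguments give a
self-contained route from the definition of each test matrix to the error bound
for each algorithm.

{\footnotesize
\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{Ahle} T.~D. Ahle, M.~Kapralov, J.~B.~T. Knudsen, R.~Pagh, A.~Velingker,
D.~P. Woodruff, and A.~Zandieh, \emph{Oblivious sketching of high-degree
polynomial kernels}, SODA, 2020.

\bibitem{AL} N.~Ailon and E.~Liberty, \emph{Fast dimension reduction using
Rademacher series on dual BCH codes}, Discrete Comput. Geom., 42 (2009).

\bibitem{BSS} J.~Batson, D.~A. Spielman, and N.~Srivastava, \emph{Twice-Ramanujan
sparsifiers}, SIAM J. Comput., 41 (2012).

\bibitem{BBG} L.~Beretta, S.~Bombari, M.~Glasgow, R.~A. Meyer, K.~Shin, and D.~P.
Woodruff, \emph{Optimal injectivity of the SparseStack}, arXiv:2611.12867, 2026.

\bibitem{CEMT} C.~Cama\~no, E.~N. Epperly, R.~A. Meyer, and J.~A. Tropp,
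\emph{Faster linear algebra algorithms with structured random matrices},
arXiv:2508.21189, 2025. Numbering refers to the revised version.

\bibitem{CW} K.~L. Clarkson and D.~P. Woodruff, \emph{Numerical linear algebra in
the streaming model}, STOC, 2009.

\bibitem{DMMS} P.~Drineas, M.~W. Mahoney, S.~Muthukrishnan, and T.~Sarl\'os,
\emph{Faster least squares approximation}, Numer. Math., 117 (2011).

\bibitem{FW} S.~Floyd and M.~Warmuth, \emph{Sample compression, learnability, and
the Vapnik--Chervonenkis dimension}, Mach. Learn., 21 (1995).

\bibitem{GM} A.~Gittens and M.~W. Mahoney, \emph{Revisiting the Nystr\"om method
for improved large-scale machine learning}, J. Mach. Learn. Res., 17 (2016).

\bibitem{HMT} N.~Halko, P.-G. Martinsson, and J.~A. Tropp, \emph{Finding structure
with randomness}, SIAM Rev., 53 (2011).

\bibitem{Heidary} D.~Heidary, \emph{SparseStack is an optimal oblivious subspace
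embedding}, arXiv:2609.02978, 2026.

\bibitem{Hei} O.~Hein\"avaara, \emph{Planes in Schatten-3}, arXiv:2207.12812, 2022.

\bibitem{HKZ} D.~Hsu, S.~M. Kakade, and T.~Zhang, \emph{A tail inequality for
quadratic forms of subgaussian random vectors}, Electron. Commun. Probab., 17
(2012).

\bibitem{HP} X.~Hu and G.~Paouris, \emph{Small ball probabilities for simple random
tensors}, preprint, 2024.

\bibitem{KN} D.~M. Kane and J.~Nelson, \emph{Sparser Johnson--Lindenstrauss
transforms}, J. ACM, 61 (2014).

\bibitem{LV} L.~Lov\'asz and S.~Vempala, \emph{The geometry of logconcave functions
and sampling algorithms}, Random Structures Algorithms, 30 (2007).

\bibitem{MA} R.~A. Meyer and H.~Avron, \emph{Hutchinson's estimator is bad at
Kronecker-trace-estimation}, arXiv:2309.04952, 2023.

\bibitem{Nak} Y.~Nakatsukasa, \emph{Fast and stable randomized low-rank matrix
approximation}, arXiv:2009.11392, 2020.

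\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{Small ball probabilities for linear
images of high-dimensional distributions}, Int. Math. Res. Not., 2015.

\bibitem{SB} H.~V. Sorensen and C.~S. Burrus, \emph{Efficient computation of the DFT
with only a subset of input or output points}, IEEE Trans. Signal Process., 41
(1993).

\bibitem{SV} N.~Srivastava and R.~Vershynin, \emph{Covariance estimation for
distributions with $2+\eps$ moments}, Ann. Probab., 41 (2013).

\bibitem{Stahl} H.~R. Stahl, \emph{Proof of the BMV conjecture}, Acta Math., 211
(2013).

\bibitem{TW} A.~Townsend and C.~Wang, \emph{Oblivious subspace injection is not
enough for relative error}, arXiv:2604.10215, 2026.

\bibitem{Freedman} J.~A. Tropp, \emph{Freedman's inequality for matrix martingales},
Electron. Commun. Probab., 16 (2011).

\bibitem{SRHT} J.~A. Tropp, \emph{Improved analysis of the subsampled randomized
Hadamard transform}, Adv. Adapt. Data Anal., 3 (2011).

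\bibitem{T25} J.~A. Tropp, \emph{Comparison theorems for the minimum eigenvalue of a
random positive-semidefinite matrix}, arXiv:2501.16578, 2025.

\bibitem{T26} J.~A. Tropp, \emph{Comparison theorems for the extreme eigenvalues of
a random symmetric matrix}, arXiv:2603.04365, 2026.

\bibitem{Yaskov} P.~Yaskov, \emph{Lower bounds on the smallest eigenvalue of a
sample covariance matrix}, arXiv:1409.6188, 2014.

\end{thebibliography}}

\end{document}
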